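\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thmintro}{Theorem~4.1}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\chain}{\mathcal{C}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\av}{Av}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A short proof that mapping grid points onto a square forces a large Lipschitz~constant}
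\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Feige, Dymond, Kalu\v{z}a and Kopeck\'a showed that for $d\geq 2$ no single Lipschitz constant suffices to map every $n^{d}$-point subset of $\Z^{d}$ onto the grid $\{1,\ldots,n\}^{d}$. We give a short, self-contained proof of their theorem. The bilipschitz decomposition of Lipschitz regular mappings, and the degree theory behind it, are replaced by an explicit formula for local inverses. The Burago--Kleiner iteration is replaced by one estimate along one segment. The main tools are the area formula and integration by parts.
\end{abstract}

\section{Introduction}\label{section:introduction}

This paper gives a short solution to the following problem of Feige, which grew out of his work on graph bandwidth and is recorded in \cite[Question~2.12]{Mat}.

\begin{quest}[Feige]
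Can every $n^{2}$-point subset of $\Z^{2}$ be sent onto $\{1,\ldots,n\}^{2}$ by an $L$-Lipschitz bijection, with $L$ depending neither on the set nor on $n$?
\end{quest}

Dymond, Kalu\v{z}a and Kopeck\'a~\cite{DKK} showed that this is impossible, both in the plane and in all higher dimensions. We prove their result in the following form.

\begin{thm}\label{thm:main}
Let $d\geq 2$. For $S\subset\Z^{d}$ with $\abs{S}=n^{d}$, let $L_{S}$ be the least Lipschitz constant of a bijection $S\to\{1,\ldots,n\}^{d}$, and let $C_{n}$ be the supremum of $L_{S}$ over all such $S$. Then the sequence $(C_{n})$ is unbounded. In fact, there are sets $S_{n}\subseteq\{1,\ldots,3n\}^{d}$ with $\abs{S_{n}}=n^{d}$ and $L_{S_{n}}\to\infty$.
\end{thm}

The first assertion is \cite[Theorem~1.2]{DKK}. The second is a slight sharpening which needs no extra work.

Like \cite{DKK}, we pass to a continuous problem by the method of Burago and Kleiner~\cite{BK} and McMullen~\cite{McM}. Call a Borel function $\rho\colon[0,1]^{d}\to[1,2]$ a \emph{density}. We say that $\rho$ is \emph{realisable} if some Lipschitz mapping $f\colon[0,1]^{d}\to\R^{d}$ pushes it forward to the Lebesgue measure $\leb$ on some Borel set $K\subseteq\R^{d}$, that is,
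\begin{equation}\label{eq:push}
\int_{f^{-1}(A)}\rho=\leb(A\cap K)\qquad\text{for all Borel sets }A\subseteq\R^{d}.
\end{equation}
The mapping $f$ need not be injective. A compactness argument reduces Theorem~\ref{thm:main} to the next statement.

\begin{thmintro}
For every $d\geq 2$ there is a density which is not realisable.
\end{thmintro}

In \cite{DKK} such densities are obtained in three stages. First, a solution $f$ is shown to be Lipschitz regular and is split into bilipschitz pieces, by means of topological degree and invariance of domain or of a theorem of Bonk and Kleiner~\cite{BoK}. Second, a dichotomy for bilipschitz mappings, originating in \cite{BK}, is proved by induction on the dimension and iterated through nested families of cubes. Third, a porosity argument combines the two. We know of no other proof of Theorem~\ref{thm:main}. Related later work of Tak\'a\v{c}~\cite{Tak} on sums of Jacobians, and of Bhat and Dymond~\cite{BD} on Delone sets, builds on the same methods.

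Two observations allow us to do without this machinery.
\begin{enumerate}[(a)]
\item Summing a Lipschitz function $\phi$ over the fibres of $f$, with the signs of the Jacobian, gives a Lipschitz function $P\phi$. Near a largest fibre the local inverses of $f$ are quotients $P(x\phi)/P\phi$, so they are Lipschitz too.
\item The iteration in \cite{BK,DKK} locates, in a finite family fixed in advance, a segment whose stretch cannot be improved much nearby. If the density oscillates along \emph{every} rational segment, then no search is needed, because the definition of the Lipschitz constant supplies a suitable segment. Since segments are null sets for $d\geq2$, there is room for all of these oscillations.
\end{enumerate}

Several ideas below are borrowed. From \cite{DKK} we take the overall plan, the choice of a largest fibre, the identity~\eqref{eq:sum}, the bundling of several mappings into one, and the device of perturbing a continuous density on just one sheet of $f$. That an almost maximally stretched segment is incompatible with a chessboard pattern along it is the insight of Burago and Kleiner~\cite{BK}. Tak\'a\v{c}~\cite{Tak} already used Stokes' theorem, in place of topology, to compare Jacobians in their argument. The operator $P$ is the pushforward of currents~\cite[4.1]{Fed}, Lemma~\ref{lemma:parts} is a standard estimate from that theory (cf.\ \cite[Proposition~5.1]{AK}), and a related formula for the inverse of a Sobolev mapping goes back to Ball~\cite{Ball}. Combining a dense family of segments with an almost maximal slope is familiar from the work of Preiss~\cite{Preiss} on differentiability. Our contribution is the use of (a) and (b) in the present problem. The proofs quote only the textbook facts listed below.

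We do not recover the additional result \cite[Theorem~4.1]{DKK} on $\sigma$-porosity in the space of continuous functions, which Theorem~\ref{thm:main} does not require. Like \cite{DKK}, we obtain no rate of growth for $(C_{n})$; see \cite{Dym} for a discussion of that problem.

\subsection*{Structure of the paper.}
Section~\ref{section:inverses} uses (a) to express a realisable density locally through Jacobians of Lipschitz mappings. Section~\ref{section:geometric} contains the estimate needed for (b). In Section~\ref{section:density} we construct the non-realisable density, and in Section~\ref{section:feige} we turn it into the sets $S_{n}$.

\subsection*{Notation.}
\paragraph{Sets and measures.}
We fix $d\geq2$ and put $I:=[0,1]$ and $[n]:=\{1,\ldots,n\}$. Integrals, null sets and `a.e.' refer to $\leb$ unless another measure is shown.

\paragraph{Norms and balls.}
The Euclidean norm and inner product are $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$. Balls $B(x,r)$ are open. A point is \emph{rational} if its coordinates are, and a ball is \emph{rational} if its centre and radius are. To a ball $B\subset\R^{d}$ of radius $r$ we attach a $1$-Lipschitz function and a weighted average,
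\[
\phi_{B}(x):=\dist(x,\R^{d}\setminus B),\qquad \av_{B}(w):=\frac{\int_{B}\phi_{B}w}{\int_{B}\phi_{B}}.
\]
Integration in polar coordinates and the bound $\phi_{B}\leq r$ give
\begin{equation}\label{eq:av}
\int_{B}\phi_{B}=\frac{r\leb(B)}{d+1}\qquad\text{and}\qquad\abs{\av_{B}(w)}\leq\frac{d+1}{\leb(B)}\int_{B}\abs{w}.
\end{equation}

\paragraph{Mappings.}
A mapping $f$ has coordinates $f^{(k)}$ and Lipschitz constant $\lip(f)$. Let $E\subset\R^{d}$ be a ball or a cube and let $f\colon E\to\R^{d}$ be Lipschitz. By Rademacher's theorem, $\jac(f):=\det Df$ is defined a.e. The \emph{area formula}~\cite[3.2.5]{Fed} states that
\[
\int_{E}w\abs{\jac(f)}=\int_{\R^{d}}\sum_{x\in f^{-1}(y)}w(x)\,dy
\]
for every measurable $w$ which is non-negative or bounded. \emph{Piola's identity}~\cite[Section~8.1.4]{Evans} states that, for smooth $F\colon\R^{d}\to\R^{d}$, each row of the cofactor matrix of $DF$ is divergence free. We also use the theorems of Tietze and Arzel\`a--Ascoli, and the fact that a real $L$-Lipschitz function on a subset of $\R^{d}$ has an $L$-Lipschitz extension to $\R^{d}$.

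\section{Local inverses of Lipschitz mappings.}\label{section:inverses}

The aim of this section is the following necessary condition for realisability. It takes the place of \cite[Proposition~2.15 and Lemma~4.5]{DKK}.

\begin{prop}\label{prop:sum}
Let $\rho$ be a realisable density. Then there are a ball $U\subseteq I^{d}$, an integer $N\geq1$, signs $s_{1},\ldots,s_{N}\in\{-1,1\}$ and injective Lipschitz mappings $h_{1},\ldots,h_{N}\colon U\to\R^{d}$ such that $h_{i}(U)\subseteq I^{d}\setminus U$ for $i\geq2$ and
\begin{equation}\label{eq:sum}
\rho=s_{1}\jac(h_{1})+\sum_{i=2}^{N}s_{i}\,(\rho\circ h_{i})\jac(h_{i})\qquad\text{a.e.\ in }U.
\end{equation}
\end{prop}

We start with an integration by parts, which will serve again in Section~\ref{section:geometric}.

\begin{lemma}\label{lemma:parts}
Let $\phi\colon\R^{d}\to\R$ be Lipschitz and vanish outside a ball $B$. Let $k\in[d]$ and let $F\colon B\to\R^{d}$ be a Lipschitz mapping with $\lip(F^{(l)})\leq L$ for all $l\neq k$. Then
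\[
\abs{\int_{B}\phi\jac(F)}\leq\lip(\phi)L^{d-1}\int_{B}|F^{(k)}|.
\]
\end{lemma}
\begin{proof}
Let $v$ be the $k$-th row of the cofactor matrix of $DF$, so that $\jac(F)=\langle\nabla F^{(k)},v\rangle$. If $F$ is smooth on $\R^{d}$, then $\operatorname{div}v=0$, and hence
\[
\int_{B}\phi\jac(F)=-\int_{B}F^{(k)}\langle\nabla\phi,v\rangle.
\]
The same identity follows for Lipschitz $F$ by extending it to $\R^{d}$ and mollifying, since the mollifications converge uniformly and their derivatives converge boundedly a.e. Now $\langle\nabla\phi,v\rangle$ is the determinant of $DF$ with its $k$-th row replaced by $\nabla\phi$. Its absolute value is at most the product of the lengths of the rows, and so at most $\lip(\phi)L^{d-1}$.
\end{proof}

\begin{lemma}\label{lemma:fibre}
Let $f\colon I^{d}\to\R^{d}$ be a Lipschitz mapping such that
\begin{equation}\label{eq:expand}
\leb(f^{-1}(A))\leq\leb(A)\qquad\text{for all Borel sets }A\subseteq\R^{d}.
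\end{equation}
Let $\phi\colon\R^{d}\to\R$ be Lipschitz and vanish outside a ball $B\subseteq I^{d}$. Then the function
\[
P\phi(y):=\sum_{x\in f^{-1}(y)}\phi(x)\sign\jac(f)(x)
\]
is defined and Lipschitz on a subset of $\R^{d}$ of full measure.
\end{lemma}
\begin{proof}
By the area formula, $P\phi$ is defined a.e.\ and integrable. Given $\psi\in C_{c}^{\infty}(\R^{d})$ and $k\in[d]$, let $F$ be the mapping $f$ with its $k$-th coordinate replaced by $\psi\circ f$. The chain rule gives $\jac(F)=((\partial_{k}\psi)\circ f)\jac(f)$ a.e. Put $C:=\lip(\phi)\lip(f)^{d-1}$. Using in turn the area formula, Lemma~\ref{lemma:parts} and \eqref{eq:expand}, we get
\[
\abs{\int_{\R^{d}}P\phi\cdot\partial_{k}\psi}=\abs{\int_{B}\phi\jac(F)}\leq C\int_{B}\abs{\psi\circ f}\leq C\int_{\R^{d}}\abs{\psi}.
\]
Taking for $\psi$ the translates of a standard mollifier, we see that all partial derivatives of all mollifications of $P\phi$ are bounded by $C$. These mollifications are therefore $\sqrt{d}\,C$-Lipschitz, and they converge to $P\phi$ a.e.
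\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Let $f$ and $K$ satisfy \eqref{eq:push}. Since $\rho\geq1$, condition \eqref{eq:expand} holds. In particular, preimages of null sets are null.

\emph{Step 1: the fibres.} Let $Z$ consist of $\partial I^{d}$ and the points where $\jac(f)$ is zero or undefined. By the area formula $f(Z)$ is null, and hence so is $Z$. Apply the area formula to the function equal to $\rho/\abs{\jac(f)}$ on $f^{-1}(A)\setminus Z$ and to zero elsewhere, and compare the result with \eqref{eq:push}. As $A$ is arbitrary, a.e.\ $y\in\R^{d}$ satisfies
\begin{equation}\label{eq:fibre}
f^{-1}(y)\cap Z=\emptyset\qquad\text{and}\qquad\sum_{x\in f^{-1}(y)}\frac{\rho(x)}{\abs{\jac(f)(x)}}=\mathbf{1}_{K}(y).
\end{equation}
Every such $y$ has at most $\lip(f)^{d}$ preimages, because each summand is at least $\lip(f)^{-d}$.

\emph{Step 2: the local inverses.} Write $\phi_{B,k}(x):=x^{(k)}\phi_{B}(x)$. By Lemma~\ref{lemma:fibre} there is a set $Y\subseteq\R^{d}$ of full measure on which \eqref{eq:fibre} holds and on which each of the countably many functions $P\phi_{B}$ and $P\phi_{B,k}$, for rational balls $B\subseteq I^{d}$ and $k\in[d]$, is Lipschitz.

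Among the points of $Y$ choose $y_{0}$ with the most preimages, and call these $p_{1},\ldots,p_{N}$. We have $N\geq1$, since $f^{-1}(Y)$ has full measure in $I^{d}$. Put $\sigma_{i}:=\sign\jac(f)(p_{i})$ and take rational balls $B_{i}\subseteq I^{d}$ with $p_{i}\in B_{i}$ and with pairwise disjoint closures. Then $\sigma_{i}P\phi_{B_{i}}(y_{0})=\phi_{B_{i}}(p_{i})>0$. So there are $c>0$ and a ball $V\ni y_{0}$ such that
\[
\sigma_{i}P\phi_{B_{i}}\geq c\qquad\text{on $V\cap Y$, for all }i\in[N].
\]
It follows that every $y\in V\cap Y$ has a preimage $g_{i}(y)$ in each $B_{i}$, at which $\jac(f)$ has sign $\sigma_{i}$. By the maximality of $N$ it has no other preimages. Consequently
\[
g_{i}^{(k)}(y)=\frac{P\phi_{B_{i},k}(y)}{P\phi_{B_{i}}(y)}\qquad\text{for }y\in V\cap Y,\ k\in[d].
\]
This is a quotient of bounded Lipschitz functions whose denominator is bounded away from zero, so $g_{i}$ is Lipschitz. As $V\cap Y$ is dense in $V$, it extends to a Lipschitz mapping $g_{i}\colon V\to\overline{B_{i}}$ with $f\circ g_{i}=\id$. In particular, $g_{i}$ is injective.

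\emph{Step 3: the identity.} Choose a ball $U$ with $p_{1}\in U\subseteq B_{1}\cap f^{-1}(V)$. On $U$ define $h_{1}:=f$ and, for $i\geq2$, $h_{i}:=g_{i}\circ f$. The set $U':=U\cap f^{-1}(Y)$ has full measure in $U$. We have $g_{1}\circ f=\id$ on $U'$, and by continuity on $U$, so all $h_{i}$ are injective. Moreover, $h_{i}(U)\subseteq\overline{B_{i}}\subseteq I^{d}\setminus U$ for $i\geq2$.

For $x\in U'$ the preimages of $f(x)$ are exactly $x,h_{2}(x),\ldots,h_{N}(x)$, and none of them lies in $Z$. Differentiating $f\circ h_{i}=f$, we obtain
\[
\frac{\abs{\jac(f)(x)}}{\abs{\jac(f)(h_{i}(x))}}=\sigma_{1}\sigma_{i}\jac(h_{i})(x)\qquad\text{for $i\geq2$ and a.e.\ }x\in U'.
\]
At $y=f(x)$ the sum in \eqref{eq:fibre} is positive, and thus equal to $1$. Multiplying this equation by $\abs{\jac(f)(x)}=\sigma_{1}\jac(h_{1})(x)$ gives \eqref{eq:sum}, with $s_{1}=\sigma_{1}$ and $s_{i}=-\sigma_{1}\sigma_{i}$ for $i\geq2$.
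\end{proof}

\section{A geometric property of Lipschitz mappings.}\label{section:geometric}

We now show that, given finitely many Lipschitz mappings, there is a rational segment along which their Jacobians cannot reproduce a fine chessboard pattern.

\paragraph{Notation.}
Let $a,b\in\R^{d}$ be distinct, let $m\in\N$, and put $u:=(b-a)/m$ and $\delta:=\norm{u}$. The \emph{chain} $\chain(a,b,m)$ is the sequence of balls
\[
B(a+tu,\delta/3),\qquad t=0,1,\ldots,m.
\]
Their closures are pairwise disjoint and lie in the open $\delta$-neighbourhood of the segment $[a,b]$.

The next lemma plays the role of \cite[Lemma~3.1]{DKK}. It is much easier to prove, because the segment may depend freely on the mappings.

\begin{lemma}\label{lemma:geometric}
Let $U\subset\R^{d}$ be a ball, let $h_{1},\ldots,h_{N}\colon U\to\R^{d}$ be Lipschitz and let $\zeta>0$. Then there are distinct rational points $a,b\in U$ such that, for every sufficiently large $m$, the chain $\chain(a,b,m)$ has consecutive balls $B,B'\subseteq U$ with
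\[
\abs{\av_{B}(\jac(h_{i}))-\av_{B'}(\jac(h_{i}))}\leq\zeta\qquad\text{for all }i\in[N].
\]
\end{lemma}
\begin{proof}
Let $H:=(h_{1},\ldots,h_{N})\colon U\to(\R^{d})^{N}$. The case of constant $H$ is trivial, so after rescaling $H$ and $\zeta$ we may assume that $\lip(H)=1$. Put $\varepsilon:=\zeta/(3d(d+1))$. By the definition of $\lip(H)$, there are distinct rational points $a,b\in U$ and a unit vector $v=(v_{1},\ldots,v_{N})\in(\R^{d})^{N}$ such that
\begin{equation}\label{eq:stretch}
\langle H(b+z)-H(a+z),v\rangle>(1-\varepsilon^{2}/2)\norm{b-a}
\end{equation}
holds for $z=0$. Let $u$ and $\delta$ be as above, with $m$ so large that the chain lies in $U$ and, by continuity, \eqref{eq:stretch} holds whenever $\norm{z}<\delta/3$.

Set $\Delta(x):=H(x+u)-H(x)-\delta v$. Expanding the square and using $\norm{H(x+u)-H(x)}\leq\delta$, we find that
\[
\norm{\Delta(x)}^{2}\leq2\delta^{2}-2\delta\langle H(x+u)-H(x),v\rangle.
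\]
The inner products telescope along the chain. Since $\norm{b-a}=m\delta$, inequality \eqref{eq:stretch} gives
\[
\sum_{t=0}^{m-1}\norm{\Delta(a+tu+z)}^{2}\leq m\varepsilon^{2}\delta^{2}\qquad\text{whenever }\norm{z}<\delta/3.
\]
Integrating over $z$, we find a ball $B$ among the first $m$ balls of the chain on which $\norm{\Delta}^{2}$ has mean at most $\varepsilon^{2}\delta^{2}$. By the Cauchy--Schwarz inequality, $\int_{B}\norm{\Delta}\leq\varepsilon\delta\leb(B)$. Let $B':=B+u$.

Fix $i$, and on $B$ write $h:=h_{i}$ and $g(x):=h_{i}(x+u)-\delta v_{i}$. Both mappings are $1$-Lipschitz, $\norm{g-h}\leq\norm{\Delta}$ pointwise, and $\av_{B}(\jac(g))=\av_{B'}(\jac(h_{i}))$. By the multilinearity of the determinant,
\[
\jac(g)-\jac(h)=\sum_{k=1}^{d}\jac\bigl(g^{(1)},\ldots,g^{(k-1)},g^{(k)}-h^{(k)},h^{(k+1)},\ldots,h^{(d)}\bigr).
\]
We apply Lemma~\ref{lemma:parts} to each term, and then \eqref{eq:av} with $r=\delta/3$, to conclude that
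\[
\abs{\int_{B}\phi_{B}\,(\jac(g)-\jac(h))}\leq d\int_{B}\norm{\Delta}\leq d\varepsilon\delta\leb(B)=\zeta\int_{B}\phi_{B}.\qedhere
\]
\end{proof}

\section{A non-realisable density.}\label{section:density}

\begin{thm}\label{thm:density}
For every $d\geq 2$ there is a density which is not realisable.
\end{thm}

The plan is to visit every rational segment infinitely often, each time writing the values $1,2,1,2,\ldots$ on a chain along it. Each chain is so fine that the previous function looks constant at its scale, and so thin that the earlier chains are hardly disturbed.

\paragraph{Construction of the density.}
Let $(a_{j},b_{j})_{j\geq1}$ list the pairs of distinct rational points of $(0,1)^{d}$, with each pair occurring infinitely often. Starting from $\rho_{0}\equiv1$ and $\delta_{0}:=1$, we define continuous densities $\rho_{j}$ recursively. Given $\rho_{j-1}$ and $\delta_{j-1}$, choose $m_{j}\in\N$ so large that $\delta_{j}:=\norm{b_{j}-a_{j}}/m_{j}$ is at most $\delta_{j-1}/2$ and
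\begin{enumerate}[(i)]
\item $\abs{\rho_{j-1}(x)-\rho_{j-1}(y)}\leq1/j$ whenever $x,y\in I^{d}$ and $\norm{x-y}\leq j\delta_{j}$;
\item the open $\delta_{j}$-neighbourhood $W_{j}$ of $[a_{j},b_{j}]$ lies in $I^{d}$ and $\leb(W_{j})\leq2^{-j}\delta_{j-1}^{d}$.
\end{enumerate}
Condition (i) can be met by uniform continuity, and (ii) because $d\geq2$. By Tietze's theorem there is a continuous $\rho_{j}\colon I^{d}\to[1,2]$ which equals $\rho_{j-1}$ outside $W_{j}$ and takes the constant values $1$ and $2$ alternately on the balls of $\chain(a_{j},b_{j},m_{j})$.

For $l>j$ we have $\int_{I^{d}}\abs{\rho_{l}-\rho_{l-1}}\leq\leb(W_{l})\leq2^{-l}\delta_{j}^{d}$. Hence $(\rho_{j})$ converges in $L^{1}$ to a density $\rho$, and
\begin{equation}\label{eq:tail}
\int_{I^{d}}\abs{\rho-\rho_{j}}\leq2^{-j}\delta_{j}^{d}\qquad\text{for all }j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
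Suppose that this density $\rho$ is realisable. Take $U$, $N$, $s_{i}$ and $h_{i}$ from Proposition~\ref{prop:sum} and put $L:=\max_{i}\lip(h_{i})$. Let $a,b\in U$ be given by Lemma~\ref{lemma:geometric} with $\zeta:=1/(4N)$. We let $j\to\infty$ through the indices with $(a_{j},b_{j})=(a,b)$, so that $\delta_{j}\to0$ and $m_{j}\to\infty$. For large $j$ we have $j\geq2L$ and $W_{j}\subseteq U$, and the lemma provides consecutive balls $B,B'$ of $\chain(a,b,m_{j})$. Let $p$ be the centre of $B$.

For $i\geq2$ the set $h_{i}(U)$ misses $W_{j}$, so $\rho_{j}\circ h_{i}=\rho_{j-1}\circ h_{i}$. Since $B\cup B'\subseteq B(p,2\delta_{j})$, condition~(i) gives
\begin{equation}\label{eq:const}
\abs{\rho_{j}\circ h_{i}-\rho_{j}(h_{i}(p))}\leq1/j\qquad\text{on $B\cup B'$, for }i\geq2.
\end{equation}
We now freeze the coefficients in \eqref{eq:sum}. Put $c_{1}:=s_{1}$ and $c_{i}:=s_{i}\rho_{j}(h_{i}(p))$ for $i\geq2$, so that $\abs{c_{i}}\leq2$. Then
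\[
\rho_{j}=\sum_{i=1}^{N}c_{i}\jac(h_{i})+R\qquad\text{a.e.\ in }U,
\]
where
\[
R:=(\rho_{j}-\rho)+\sum_{i=2}^{N}s_{i}\bigl((\rho-\rho_{j})\circ h_{i}\bigr)\jac(h_{i})+\sum_{i=2}^{N}s_{i}\bigl(\rho_{j}\circ h_{i}-\rho_{j}(h_{i}(p))\bigr)\jac(h_{i}).
\]
As $h_{i}$ is injective, the area formula shows that each term of the first sum in $R$ has $L^{1}$ norm at most $\int_{I^{d}}\abs{\rho-\rho_{j}}$. Together with \eqref{eq:tail}, \eqref{eq:const} and $\abs{\jac(h_{i})}\leq L^{d}$, this yields
\[
\int_{B\cup B'}\abs{R}\leq N2^{-j}\delta_{j}^{d}+\frac{2NL^{d}}{j}\leb(B)=o(\leb(B)),
\]
because $B$ has radius $\delta_{j}/3$, while $N$ and $L$ do not depend on $j$. But $\rho_{j}$ equals $1$ on one of the balls $B,B'$ and $2$ on the other. By the choice of these balls and \eqref{eq:av},
\[
1=\abs{\av_{B}(\rho_{j})-\av_{B'}(\rho_{j})}\leq2N\zeta+\frac{d+1}{\leb(B)}\int_{B\cup B'}\abs{R}=\frac{1}{2}+o(1),
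\]
which is false for large $j$.
\end{proof}

\section{Feige's question.}\label{section:feige}

It remains to discretise. The argument is a variant of those in \cite[Section~2]{BK} and \cite[Section~5]{DKK}.

\paragraph{Encoding the density by lattice points.}
Let $\rho$ be given by Theorem~\ref{thm:density}. Define $\ell\geq1$ by $\ell^{d}=\int_{I^{d}}\rho$, and let $\mu$ be the probability measure $\mu(A):=\ell^{-d}\int_{A}\rho$ on $I^{d}$. Given $n\in\N$, put $q:=\lfloor\sqrt{n}\rfloor$ and partition $(0,1]^{d}$ into $q^{d}$ half-open cubes $Q$ of side $1/q$. The numbers $n^{d}\mu(Q)$ add up to $n^{d}$, so we can round each of them up or down to an integer $n_{Q}$ while keeping this sum. Since $n/q\geq1$ and $d\geq2$,
\[
n_{Q}\leq2(n/q)^{d}+1\leq(2n/q)^{d}\leq\lfloor3n/q\rfloor^{d}\leq\abs{Q\cap\tfrac{1}{3n}\Z^{d}}.
\]
Select $n_{Q}$ points of $\frac{1}{3n}\Z^{d}$ in each $Q$, and let $X_{n}$ be the set of all selected points. Then $S_{n}:=3nX_{n}$ is a subset of $[3n]^{d}$ with $n^{d}$ elements.

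Let $w\colon I^{d}\to\R$ be continuous. Comparing its values on each $Q$ with its $\mu$-average over $Q$, we get
\begin{equation}\label{eq:equi}
\biggl|\frac{1}{n^{d}}\sum_{x\in X_{n}}w(x)-\int w\,d\mu\biggr|\leq\max_{Q}\sup_{x,y\in Q}\abs{w(x)-w(y)}+\frac{q^{d}}{n^{d}}\max\abs{w}\xrightarrow[n\to\infty]{}0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $L_{S_{n}}$ does not tend to infinity. Then for some $L$ and infinitely many $n$ there are $L$-Lipschitz bijections $F_{n}\colon S_{n}\to[n]^{d}$. The formula
\[
f_{n}(x):=\frac{\ell}{n}F_{n}(3nx)
\]
defines a $3\ell L$-Lipschitz bijection $X_{n}\to\frac{\ell}{n}[n]^{d}$. Extend each coordinate of $f_{n}$ to $I^{d}$ without increasing its Lipschitz constant. The extended mappings are uniformly Lipschitz and uniformly bounded, so a subsequence converges uniformly to a Lipschitz mapping $f\colon I^{d}\to\R^{d}$.

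Let $\psi\colon\R^{d}\to\R$ be continuous with compact support. Along the subsequence, \eqref{eq:equi}, uniform convergence and the convergence of Riemann sums give
\begin{align*}
\int_{I^{d}}(\psi\circ f)\rho&=\lim\frac{\ell^{d}}{n^{d}}\sum_{x\in X_{n}}\psi(f(x))=\lim\frac{\ell^{d}}{n^{d}}\sum_{x\in X_{n}}\psi(f_{n}(x))\\
&=\lim\frac{\ell^{d}}{n^{d}}\sum_{z\in[n]^{d}}\psi\Bigl(\frac{\ell z}{n}\Bigr)=\int_{[0,\ell]^{d}}\psi.
\end{align*}
Thus \eqref{eq:push} holds with $K=[0,\ell]^{d}$, although $\rho$ is not realisable. This contradiction shows that $C_{n}\geq L_{S_{n}}\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
L.~Ambrosio and B.~Kirchheim.
Currents in metric spaces.
\emph{Acta Math.}, 185:1--80, 2000.

\bibitem{Ball}
J.~M. Ball.
Global invertibility of Sobolev functions and the interpenetration of matter.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 88:315--328, 1981.

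\bibitem{BD}
A.~Bhat and M.~Dymond.
Non-rectifiable Delone sets under pointwise co-Lipschitz bijections.
arXiv:2608.17637, 2026.

\bibitem{BoK}
M.~Bonk and B.~Kleiner.
Rigidity for quasi-M\"obius group actions.
\emph{J. Differential Geom.}, 61:81--106, 2002.

\bibitem{BK}
D.~Burago and B.~Kleiner.
Separated nets in Euclidean space and Jacobians of biLipschitz maps.
\emph{Geom. Funct. Anal.}, 8:273--282, 1998.

\bibitem{Dym}
M.~Dymond.
Lipschitz constant $\log n$ almost surely suffices for mapping $n$ grid points onto a cube.
arXiv:2010.15073, 2020.

\bibitem{DKK}
M.~Dymond, V.~Kalu\v{z}a and E.~Kopeck\'a.
Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant.
\emph{Geom. Funct. Anal.}, 28:589--644, 2018. arXiv:1704.01940.

\bibitem{Evans}
L.~C. Evans.
\emph{Partial Differential Equations}.
American Mathematical Society, second edition, 2010.

\bibitem{Fed}
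H.~Federer.
\emph{Geometric Measure Theory}.
Springer, 1969.

\bibitem{Mat}
J.~Matou\v{s}ek and A.~Naor, editors.
Open problems on embeddings of finite metric spaces.
Problem collection, 2011.

\bibitem{McM}
C.~T. McMullen.
Lipschitz maps and nets in Euclidean space.
\emph{Geom. Funct. Anal.}, 8:304--314, 1998.

\bibitem{Preiss}
D.~Preiss.
Differentiability of Lipschitz functions on Banach spaces.
\emph{J. Funct. Anal.}, 91:312--345, 1990.

\bibitem{Tak}
J.~Tak\'a\v{c}.
Failure of Lang's Flat Chain Conjecture and non-regularity of the prescribed Jacobian equation.
arXiv:2506.13718, 2025.

\end{thebibliography}
\end{document}
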